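# Condensation and multiple equilibria in the random Lotka-Volterra model with strongly competitive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proofs, the finite-temperature phase diagram of the symmetric random Lotka-Volterra model at large mean competition $\mu$. Unbounded growth sets in at a heterogeneity $\sigma_c$ with $\mu/\sigma_c^2=2\log\mu-(3+o(1))\log\log\mu$, far below the predicted scale $\sigma\propto\sqrt\mu$. The single equilibrium solution is exact up to a first-order transition at $1-\sigma/\sigma_c\simeq k^2/(2m\mu\log\mu)$, where $k$ is the carrying capacity and $m$ the immigration rate. Beyond this point the biomass condenses on a small fraction of the species and replica symmetry is broken. Contrary to an earlier prediction, a multiple equilibria phase therefore survives at every temperature and arbitrarily strong competition.

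## I. Introduction

Whether competing species settle into one community or into one of many depends on the strength and heterogeneity of their interactions. Following May [1], this question is often studied with random couplings. For the Lotka-Volterra model, Bunin [2] found three phases: a single equilibrium, multiple equilibria, and unbounded growth. For symmetric couplings the second is a spin-glass phase [3], which persists under weak demographic noise [4].

Garcia Lorenzana and Altieri [5] studied the limit of large mean interaction $\mu$ with the replica method. At temperature $T=m$ they found a mean abundance $\sqrt{T/\mu}$. They concluded that at finite temperature and strong competition there is no multiple equilibria phase. In their diagram the single equilibrium persists up to a heterogeneity $\sigma\propto\sqrt\mu$ and then gives way directly to unbounded growth.

The closest rigorous work is by Gueddari and Hachem [6]. They obtain a Parisi-type variational formula for the free energy when $m>T$ and $\sigma$ lies below Bunin's unbounded growth curve. They leave the analysis of that formula open.

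In this paper we solve the large-$\mu$ problem for all $k,m,T>0$. We prove the single equilibrium solution of [5] and find its exact range of validity. We also correct the unbounded growth line and show that a condensed, replica symmetry broken phase lies between the two regimes. This phase appears discontinuously, so a local stability analysis cannot detect it.

Sections II and III introduce the model and its thermodynamics. Sections IV and V give the results, and Sec. VI discusses open problems. The proofs are in the Appendices.

## II. The model

The abundances $N_1,\dots,N_S\ge0$ obey the Itô equations

$$dN_i=\Big[N_i\Big(k-N_i-\sum_j\alpha_{ij}N_j\Big)+m\Big]dt+\sqrt{2TN_i}\,dB_i,\qquad \alpha_{ij}=\frac\mu S-\sigma W_{ij}.$$

Here $W$ is a GOE matrix, with variance $1/S$ off the diagonal and $2/S$ on it. As in [6], we keep the diagonal of $\alpha$. Removing it, as in [5], changes the energy by a vanishing multiple of $|N|^2$. This does not affect Theorem 1 or parts (a) and (b) of Theorem 2.

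### A. Order of limits

We take $S\to\infty$ first and then $\mu$ large, with $k,m,T$ fixed.

- "W.h.p." means with probability tending to one as $S\to\infty$.
- $o_S(1)$ refers to $S\to\infty$. The symbols $o(1)$ and $\simeq$ refer to $\mu\to\infty$, uniformly in $\sigma$.
- Constants $c,C>0$ do not depend on $S,\mu,\sigma$ unless stated.
- A set is *negligible* if its Gibbs probability is w.h.p. exponentially small in $S$.

## III. A thermodynamic formulation

For $x,y\in[0,\infty)^S$ define

$$h(x)=\frac1S\sum_ix_i,\qquad R(x,y)=\frac{x\cdot y}{S},\qquad q(x)=R(x,x),\qquad w(x)=\frac{x^{\mathsf T}Wx}{S}.$$

With $\beta=1/T$ and $a=m/T$, the stationary Gibbs measure [3–6] has density proportional to

$$\prod_iN_i^{a-1}\exp\Big\{-\beta S\Big[\tfrac12\big(q+\mu h^2-\sigma w\big)-kh\Big]\Big\}.$$

Set

$$\Lambda_S=\max_{x\ge0,\ x\ne0}\frac{w(x)}{q(x)+\mu h(x)^2}.$$

The measure is normalizable if $\sigma\Lambda_S<1$. If $\sigma\Lambda_S>1$, the energy is unbounded below on an open cone, which is the unbounded growth phase.

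It is convenient to rescale $u=\sqrt{\beta\mu}\,N$. The partition function restricted to a set $A$ becomes

$$Z(A)=\int_A\prod_iu_i^{a-1}\,e^{-S(Q/2-\kappa h)}\,du,\qquad Q=\rho^2+h^2-Jw,\tag{1}$$

where $\rho^2=q/\mu$, $J=\sigma/\mu$ and $\kappa=k\sqrt{\beta/\mu}$. We write $F(A)=\lim_S S^{-1}\log Z(A)$, in probability. Upper bounds on $F$ refer to the upper limit.

### A. The single equilibrium phase

The replica symmetric (RS) solution of [3–5] is built on the one-species law

$$\pi_z(du)\propto u^{a-1}e^{-(b-J\sqrt p\,z)u-\gamma u^2/2}du,\qquad b=h_*-\kappa,\quad\gamma=\frac1\mu-J^2(q_*-p),\tag{2}$$

where $z$ is a standard Gaussian. The self-consistency equations are

$$h_*=\mathbb E_z\pi_z(u),\qquad q_*=\mathbb E_z\pi_z(u^2),\qquad p=\mathbb E_z\big[\pi_z(u)^2\big].\tag{3}$$

The associated value of $F$ is

$$f_{RS}=\frac{h_*^2}2-\frac{J^2}4(q_*^2-p^2)+\mathbb E_z\log\int_0^\infty u^{a-1}e^{-(b-J\sqrt p\,z)u-\gamma u^2/2}du.\tag{4}$$

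## IV. Results: unbounded growth

**Theorem 1.** For each $\mu>0$, $\Lambda_S$ converges in probability to a constant $1/\sigma_c(\mu)>0$. As $\mu\to\infty$,

$$\frac{\mu}{\sigma_c^2}=2\log\mu-3\log\log\mu+O(\log\log\log\mu).\tag{5}$$

Hence, for any fixed $r>0$ and large $\mu$, the line $\sigma=r\sqrt\mu$ considered in [5] lies in the unbounded growth phase at every temperature. A nearly optimal growth direction consists of one dominant species and the fraction, about $2\log\mu/\mu$, of species that it benefits most.

The second term in (5) distinguishes $\sigma_c$ from the RS curve $\sigma_{RS}$ of [2]. With $w_j=\mathbb E(z-t)_+^j$, that curve is

$$\mu=\frac{t\,w_2}{w_1(2w_2+tw_1)},\qquad\frac{\mu}{\sigma_{RS}^2}=t^2+\frac{2t\,w_2}{w_1}.$$

Expanding at large $t$ gives $\mu/\sigma_{RS}^2=2\log\mu-\log\log\mu+O(1)$. Thus $\sigma_{RS}<\sigma_c$ for large $\mu$, in line with the remark in [3] that the RS curve is only approximate.

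Reference [6] states instead that the RS curve is exact. Its upper bound on the quadratic form is valid, so $\sigma<\sigma_{RS}$ does ensure normalizability. Its matching lower bound is carried over from [7], which treats the opposite sign of $\mu$. Theorem 1 shows that this extension fails for large $\mu$.

## V. Results: finite temperature

Write

$$\varepsilon=1-\frac\sigma{\sigma_c},\qquad\varepsilon_0=\frac{k^2}{2m\,\mu\log\mu}.$$

Let $N^1,N^2,\dots$ be independent samples from the same Gibbs measure.

**Theorem 2.** Fix $k,m,T>0$. For all sufficiently large $\mu$ there is $\sigma_*<\sigma_c$, with $1-\sigma_*/\sigma_c\simeq\varepsilon_0$, such that the following hold.

**(a) Single equilibrium.** Let $0\le\sigma<\sigma_*$. Then $S^{-1}\log Z\to f_{RS}$ for a solution of (3). Up to negligible sets, $h(N)$, $q(N)$ and $R(N^1,N^2)$ are arbitrarily close to their RS values, which satisfy

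$$\frac{h_*}{\sqrt{\beta\mu}}\simeq\sqrt{\frac m\mu},\qquad\frac{q_*}{\beta\mu}\simeq\frac{m+T}\mu,\qquad\frac p{\beta\mu}\simeq\frac m\mu.$$

**(b) Condensation.** Let $\sigma_*<\sigma<\sigma_c$. Up to a negligible set,

$$h(N)\simeq\frac{k}{2\varepsilon\mu},\qquad q(N)\simeq\mu\,h(N)^2.$$

Moreover, for any fixed $\delta>0$ and $\mu$ large, all but $\delta S$ species have $N_i\le C_\delta/\mu$.

**(c) Multiple equilibria.** Let $\sigma_*<\sigma<\sigma_c$. There is $c>0$, depending on $\mu$ and $\sigma$, such that for all large $S$

$$\mathbb P\big(|R(N^1,N^2)-R(N^3,N^4)|>c\big)\ge c.$$

The probability is over the couplings and the samples.

Part (c) says that the overlap fluctuates within a single realization of the couplings. This is replica symmetry breaking, the criterion for multiple equilibria used in [3–5].

### A. Origin of the transition

At $\sigma_*$ the mean abundance jumps from $\sqrt{m/\mu}$ to $(m/k)\log\mu$. Almost all of the new biomass belongs to a vanishing fraction of the species.

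The following balance, made rigorous in Appendix D, explains the location of the jump. Along the optimal growth direction the energy per species is about $\varepsilon\mu h^2-kh$, with minimum $-k^2/(4\varepsilon\mu)$. The condensate pushes the other abundances from order $\mu^{-1/2}$ down to about $1/\mu$. This costs a free energy $(m/2)\log\mu$ per species. The two terms balance at $\varepsilon=\varepsilon_0$, which does not depend on $T$.

### B. Comparison with the replica prediction

For $m=T$, part (a) gives the formulas of [5]. Lemma 3 below also explains why their stability test succeeds on the line $\sigma=r\sqrt\mu$. For small $r$, their solution exactly describes the measure conditioned on $q(N)\le KT/\mu$, although the unconditioned measure does not exist. The configurations that destabilize it lie at a macroscopic distance.

## VI. Conclusions and outlook

At any fixed temperature, strong competition leaves all three phases in place: a single equilibrium for $\sigma<\sigma_*$, a condensed glassy phase for $\sigma_*<\sigma<\sigma_c$, and unbounded growth above $\sigma_c$. The glassy window is narrow, and its relative width is inversely proportional to the immigration rate.

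Our results concern the stationary measure. They do not give nucleation times, the pattern of replica symmetry breaking, or an explicit value for "sufficiently large $\mu$". A natural next case is $m,T\propto1/\mu$, where the window should widen towards its zero-temperature form.

## Appendix A: Gaussian tools and existence of limits

We use three standard facts [8].

1. W.h.p. $\|W\|\le3$. Also $\operatorname{Cov}(w(x),w(y))=2R(x,y)^2/S$.
2. On domains where $q$ is bounded, maxima of $w$ and normalized log-partition functions are w.h.p. within $o_S(1)$ of their expectations.
3. For independent centered Gaussian fields $X,Y$, with $\Delta=\operatorname{Cov}X-\operatorname{Cov}Y$,

$$\frac d{ds}\mathbb E\log\int e^{\sqrt sX+\sqrt{1-s}\,Y}d\nu=\frac12\mathbb E\big\langle\Delta(u^1,u^1)-\Delta(u^1,u^2)\big\rangle_s.\tag{A1}$$

**Lemma 1.** $\Lambda_S$ converges in probability. The limit $F(\{(h,q)\in B\})\in[-\infty,\infty)$ exists for every bounded rectangle $B$.

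*Proof.* We follow Guerra and Toninelli [9]. Split the species into blocks of sizes $S_1,S_2$, and restrict to vectors whose blocks each satisfy the given constraints. The block overlaps obey $SR^2\le S_1R_1^2+S_2R_2^2$.

Let $e_S(b)=\max\{w:q=1,\ h\le b\}$. By Slepian's inequality $S\,\mathbb Ee_S(b)$ is superadditive, so $e_S(b)$ converges for each $b\in(0,1]$. W.h.p. $\Lambda_S>0$ (Appendix B), and then $\Lambda_S=\max_be_S(b)/(1+\mu b^2)$. Since $e_S$ is monotone, a fine grid of values of $b$ gives convergence.

Similarly, (A1) shows that

$$\mathbb E\log\int_{(h,q)\in B}\prod_iu_i^{a-1}e^{JSw/2-J^2Sq^2/4}du$$

is superadditive, because the $q^2$ term cancels the diagonal term of (A1). The remaining factor in (1) is the exponential of $S$ times a continuous function of $(h,q)$. Cutting $B$ into small rectangles completes the proof. ∎

## Appendix B: Proof of Theorem 1

Let $\phi$ and $\bar\Phi$ be the standard Gaussian density and tail, and let $\Lambda=1/\sigma_c$.

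### 1. Lower bound

Take $x_1=n\sqrt S$ and $x_j=\mathbf 1\{\sqrt SW_{1j}>t\}$ for $j\ge2$. (A trial vector of this type appears in [10].) The entries $W_{ij}$ with $i,j\ge2$ are independent of $x$, so they contribute $o_S(1)$ to $w$, as does $W_{11}$. By the law of large numbers,

$$w\to2n\phi(t),\qquad q\to n^2+\bar\Phi(t),\qquad h\to\bar\Phi(t).$$

Optimizing over $n$ and using $\phi\ge t\bar\Phi$ gives $\Lambda^2\ge t^2/(\mu+1/\bar\Phi(t))$. Choose $t$ with $\bar\Phi(t)=t^2/\mu$. Then

$$\mu\Lambda^2\ge t^2-1=2\log\mu-3\log\log\mu+O(1).$$

### 2. Upper bound

**Lemma 2.** For large $t$ and $\eta=12t^{-2}\log t$,

$$\mathcal M:=\mathbb E\max_{x\ge0,\ q(x)=1}(w-2th)\le C\eta^{5/4}e^{-t^2/4}.$$

*Proof.* We use Guerra's one-step bound [11] in the form of [12], and include its derivation. Let $(\xi_\nu)$ be a Poisson process of intensity $\zeta e^{-\zeta\xi}d\xi$. For i.i.d. marks $X_\nu$,

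$$\mathbb E\max_\nu(\xi_\nu+X_\nu)=\mathbb E\max_\nu\xi_\nu+\zeta^{-1}\log\mathbb Ee^{\zeta X}.\tag{B1}$$

Put $p=1-\eta$. With independent standard Gaussian scalars $\chi,\chi_\nu$ and vectors $g,g_\nu$, define

$$X(\nu,x)=Sw(x)+\sqrt{2S}\big(p\chi+\sqrt{1-p^2}\,\chi_\nu\big),\qquad Y(\nu,x)=2\big(\sqrt p\,g+\sqrt\eta\,g_\nu\big)\cdot x.$$

The difference $\operatorname{Cov}X-\operatorname{Cov}Y$ equals $2S(R-1)^2$ if $\nu=\nu'$, and $2S(R-p)^2$ otherwise. It is nonnegative and vanishes on the diagonal. Add $\xi_\nu-2tSh(x)$ to both fields. By the Sudakov–Fernique inequality, the first has the smaller expected maximum.

For $x_i\ge0$ and $\lambda>0$ we have $2(z-t)x_i\le\lambda x_i^2+(z-t)_+^2/\lambda$. Using this and (B1),

$$\mathcal M\le\lambda-\zeta(1-p^2)+\frac1\zeta\,\mathbb E_z\log\mathbb E_{z'}\exp\Big[\frac\zeta\lambda\big(\sqrt p\,z+\sqrt\eta\,z'-t\big)_+^2\Big].$$

Choose $\zeta=\lambda(1-\eta)/(2\eta)$. The first two terms then sum to at most $3\lambda\eta/2$. The inner expectation becomes

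$$I(y)=\mathbb E\,e^{(1-\eta)(y+z')_+^2/2},\qquad y=\frac{\sqrt p\,z-t}{\sqrt\eta}.$$

For $y\le-1$,

$$I(y)-1\le\int_0^\infty e^{s^2/2}\phi(s-y)\,ds\le\phi(y),$$

and $\mathbb E\phi(y)=\sqrt\eta\,\phi(t)$.

The event $y>-1$ is $z>z_0:=(t-\sqrt\eta)/\sqrt p$. On it, dropping the positive part gives

$$\log I\le\tfrac12\log(1/\eta)+\frac{y^2}{2\eta}\le C\eta^{-2}\big[1+(z-z_0)^2\big].$$

This event therefore contributes at most $C\eta^{-2}e^{-z_0^2/2}$. Since $z_0^2\ge t^2+12\log t-O(\sqrt{\log t})$, the contribution is below $\sqrt\eta\,e^{-t^2/2}$.

Altogether $\mathcal M\le3\lambda\eta/2+C\eta^{3/2}e^{-t^2/2}/\lambda$. Take $\lambda=\eta^{1/4}e^{-t^2/4}$. ∎

Now choose $t$ with $\eta^{5/4}e^{-t^2/4}=1/(t\sqrt\mu)$. Then

$$t^2=2\log\mu-3\log\log\mu+O(\log\log\log\mu).$$

By concentration and homogeneity, w.h.p.

$$w\le2th\sqrt q+\frac{Cq}{t\sqrt\mu}\qquad\text{for all }x\ge0.\tag{B2}$$

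Since $2h\sqrt q\le(q+\mu h^2)/\sqrt\mu$, we obtain $\mu\Lambda^2\le t^2+O(1)$. Theorem 1 follows. ∎

## Appendix C: The single equilibrium state

From here on, $h,q,w,R$ are evaluated on $u$. Let

$$U(b)=\tfrac12(b+\kappa)^2-a\log b+\log\Gamma(a).$$

Its minimizer is $b_0=\sqrt a+o(1)$.

For a compact domain $D$ and $p\ge0$, define

$$H_s=\sqrt s\,\frac{JS}2w+\sqrt{1-s}\,J\sqrt p\;z\cdot u+(1-s)\frac{J^2S}4(q-p)^2-S\Big(\frac q{2\mu}+\frac{h^2}2-\kappa h\Big),$$

where $z$ is a standard Gaussian vector. Let $F_1(s)=S^{-1}\mathbb E\log\int_D\prod u_i^{a-1}e^{H_s}du$. Then $F_1(1)=S^{-1}\mathbb E\log Z(D)$, and (A1) gives

$$F_1'(s)=-\frac{J^2}4\mathbb E\big\langle(R-p)^2\big\rangle_s.\tag{C1}$$

### 1. Small self-overlap

**Lemma 3.** Fix $K\ge a+3$ and let $\mathcal L=\{q\le K\}$. Let $\mu$ be large and $\sigma^2\le\mu/(48K)$. Then (3) has a solution $(h_*,q_*,p)=(\sqrt a,\,a+1,\,a)+o(1)$, and

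$$F(\mathcal L)=f_{RS}\ge U(b_0)-C_1/\mu,$$

where $C_1$ does not depend on $K$. Conditionally on $\mathcal L$, the variables $(h,q,R)$ concentrate exponentially at $(h_*,q_*,p)$.

*Proof.* **Moments.** Take $b\in[\sqrt a/2,2\sqrt a]$ and $q_*,p\in[0,a+2]$, so that $1/(2\mu)\le\gamma\le2/\mu$. Tilt $\pi_z^{\otimes2}(du,du')$ by $e^{\omega O}$, where $O\in\{u^2,uu'\}$ and $|\omega|\le1/(8\mu)$.

The tilted density is proportional to $(uu')^{a-1}e^{-y(u+u')-V}$. Here $y=b-J\sqrt p\,z$, and $V$ is a quadratic form with $V\ge r^2/(8\mu)$, where $r^2=u^2+u'^2$. Integration by parts gives

$$\big\langle r^n[y(u+u')+2V]\big\rangle=(2a+n)\langle r^n\rangle.$$

For $y\ge b/2$ this yields $\langle r^4\rangle\le C$. For any $y$, together with Hölder's inequality, it yields $\langle r^4\rangle\le C\mu^4(1+|y|)^4$. The event $y<b/2$ has probability at most $e^{-c\mu}$, so $\mathbb E_z\langle r^4\rangle\le C$. Taylor's formula then gives

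$$\mathbb E_z\log\pi_z^{\otimes2}\big(e^{\omega(O-\bar O)}\big)\le C\omega^2,\qquad\bar O=\mathbb E_z\pi_z^{\otimes2}(O).\tag{C2}$$

**The fixed point.** By the moment bound, as $\mu\to\infty$ the map

$$(b,q_*,p)\mapsto\Big(\tfrac12\big[b+\mathbb E_z\pi_z(u)-\kappa\big],\ \mathbb E_z\pi_z(u^2),\ \mathbb E_z\big[\pi_z(u)^2\big]\Big)$$

converges uniformly to $\big((b+a/b)/2,\ a(a+1)/b^2,\ a^2/b^2\big)$. It therefore preserves the product of a small interval around $\sqrt a$ with $[0,a+2]^2$. Brouwer's theorem gives a solution of (3) with the stated limit.

Apply Jensen's inequality in (4), first in $z$ and then to the factor $e^{-\gamma u^2/2}$. This gives $f_{RS}\ge U(b)-C_1/\mu\ge U(b_0)-C_1/\mu$.

**Interpolation.** We adapt the quadratic replica coupling of [13]. Take $D=\mathcal L$. Completing squares shows that

$$F_1(0)=f_{RS}+\frac1S\mathbb E\log\pi\Big[\mathbf 1_{\mathcal L}\,e^{S[J^2(q-q_*)^2/4-(h-h_*)^2/2]}\Big]+o_S(1),$$

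where $\pi=\bigotimes_i\pi_{z_i}$. By the law of large numbers, $F_1(0)\ge f_{RS}-o_S(1)$.

Put $\lambda=1/(96K\mu)$, so that $J^2/2\le\lambda$. Let $F_2(s)$ be the analogue of $F_1(s)$ for two replicas $u,u'\in\mathcal L$, with exponent

$$H_s(u)+H_s(u')+\lambda S\big[(R-p)^2+(q-q_*)^2+(h-h_*)^2\big]+\tfrac12(1-s)J^2S(R-p)^2.$$

Here $h$ and $q$ refer to $u$. In (A1), the only additional positive term is $\tfrac12J^2\mathbb E\langle(R-p)^2\rangle$. The last term of the exponent cancels it, so $F_2'\le0$.

We claim that $F_2(0)\le2f_{RS}+o_S(1)$. By Hölder's inequality with three factors, it suffices to show

$$S^{-1}\mathbb E\log\pi^{\otimes2}\big[\mathbf 1_{|x|\le K}\,e^{6\lambda Sx^2}\big]\le o_S(1)\qquad\text{for }x=R-p\text{ and }x=q-q_*.$$

For a grid $(x_j)$ of mesh $1/n$ in $[-K,K]$,

$$e^{6\lambda Sx^2}\le e^{6\lambda S/n^2}\sum_je^{S(12\lambda x_jx-6\lambda x_j^2)}.$$

Since $|12\lambda x_j|\le1/(8\mu)$, (C2) bounds the exponential rate of the $j$-th term by $(144C\lambda^2-6\lambda)x_j^2\le0$. Letting $n\to\infty$ proves the claim.

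Jensen's inequality now gives

$$2F_1(s)+\lambda\,\mathbb E\langle(R-p)^2\rangle_s\le F_2(s)\le2f_{RS}+o_S(1).$$

By (C1), the gap $\Delta=f_{RS}-F_1$ satisfies $\Delta'\le\frac{J^2}{4\lambda}(2\Delta+o_S(1))$, with $\Delta(0)\le o_S(1)$. Gronwall's lemma shows that $F_1(1)\to f_{RS}$ and $F_2(1)-2F_1(1)\to0$. Gaussian concentration and Markov's inequality turn the latter into exponential concentration. ∎

### 2. Intermediate self-overlap

**Lemma 4.** Fix $K>\max(4C_1,a+3)$ and $\rho_0\ge\sqrt a+1$. For large $\mu$ and $\sigma<\sigma_c$,

$$F(K\le q\le\mu\rho_0^2)<f_{RS}.$$

*Proof.* It suffices to treat each shell $D=\{p\le q\le p+1\}$ with $K\le p\le\mu\rho_0^2$. Fix $\eta\le\min\{1/4,\ a/(48\rho_0^2)\}$, and set

$$b=\max\big\{b_0,\ (1+\eta)\sqrt{p/\mu}\big\},\qquad v=J\sqrt p.$$

We use $F_1(1)\le F_1(0)$ and $\kappa h-h^2/2\le(b+\kappa)^2/2-bh$. These give

$$F(D)\le\frac{J^2}4+\frac{(b+\kappa)^2}2-\frac{(1-\eta)p}{2\mu}+\mathbb E\psi(b-vz),$$

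where $\psi(y)=\log\int_0^\infty u^{a-1}e^{-yu-\eta u^2/(2\mu)}du$.

For $y\ge b/2$,

$$\psi(y)\le\log\Gamma(a)-a\log b-\frac{a(y-b)}b+\frac{2a(y-b)^2}{b^2}.$$

For $y<b/2$, the right side above is at least $-C$, while $\psi(y)\le C\log\mu+\mu y_-^2/\eta$. Hence, with $\tau=b/v$,

$$\mathbb E\psi\le\log\Gamma(a)-a\log b+Cv^2+C\log\mu\;\bar\Phi(\tau/2)+\frac{\mu v^2}\eta\,\mathbb E(z-\tau)_+^2.$$

By Theorem 1, $\tau^2\ge(1+\eta)^2\mu/\sigma_c^2\ge2(1+\eta)\log\mu$. The last two terms are therefore $O(v^2)$. Since $J^2+v^2=o(p/\mu)$, we obtain

$$F(D)\le U(b)-\frac{(1-2\eta)p}{2\mu}.$$

If $b=b_0$, this is at most $U(b_0)-K/(4\mu)$. Otherwise it is at most

$$U(b)-\frac{b^2}2+2\eta b^2\le U(b_0)-\frac{b_0^2}2+\kappa b+8\eta\rho_0^2\le U(b_0)-\frac a6.$$

Both bounds are below $f_{RS}$ by Lemma 3. ∎

## Appendix D: The condensed state and the transition

### 1. Geometry of the energy

Let $Q_c=\rho^2+h^2-w/(\mu\Lambda_S)$. This form is nonnegative on the orthant, and

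$$Q=\varepsilon_S(\rho^2+h^2)+(1-\varepsilon_S)Q_c,\qquad\varepsilon_S=1-\sigma\Lambda_S\to\varepsilon.\tag{D1}$$

Fix $\delta\in(0,1/10]$. Let $\theta(u)$ be the $\lceil\delta S\rceil$-th largest coordinate of $u$, so that $\theta\le h/\delta$. Put $\bar\varepsilon=\min(\varepsilon,1/\mu)$.

**Lemma 5.** For large $\mu$ and $\sigma<\sigma_c$, the following hold w.h.p. for all $u\ge0$:

(i) if $|\rho-h|>\delta h$, then $Q_c$ and $Q$ are at least $c_\delta(\rho^2+h^2)$;

(ii) $Q_c\ge c_\delta\theta h$;

(iii) $Q/2\ge(1-2\delta)\bar\varepsilon h^2+c_\delta\theta h$.

*Proof.* In (B2) we have $t\simeq\sqrt\mu\Lambda$. Hence $Q_c\ge(h-\rho)^2-o(1)(h^2+\rho^2)$. Together with (D1), this gives (i).

For (ii), by (i) we may assume $\rho\le2h$. Let $I$ index the $\lceil\delta S\rceil$ largest coordinates, and put $s=|I|/S$ and $y=\theta\mathbf 1_I$. Then $u-y\ge0$. Let $B$ be the bilinear form of $Q_c$. Since $u\le2u-y\le2u$ and $\|W\|\le3$,

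$$Q_c(u)\ge Q_c(u)-Q_c(u-y)=B(2u-y,y)\ge\theta h\Big(s-\frac{12\sqrt s}{\sqrt\mu\Lambda_S}\Big)\ge\frac{\delta\theta h}2.$$

The last step uses $\sqrt\mu\Lambda\to\infty$.

If $|\rho-h|\le\delta h$ and $\varepsilon_S\le1/2$, then (iii) follows from (D1), (ii) and $\rho^2+h^2\ge2(1-\delta)h^2$. In all other cases $Q\ge c_\delta h^2$, which implies (iii) for large $\mu$ after decreasing $c_\delta$. ∎

The term $\theta h$ controls the entropy. Consider a shell $H\le h\le2H$ with $H\ge1$, and choose the $n=\lceil\delta S\rceil$ largest coordinates, in at most $2^S$ ways. The other coordinates sum to at most $S\theta$, and the largest ones sum to at most $2HS$. Therefore

$$e^{-c_\delta S\theta h/2}\le e^{2S}\prod_{\rm largest}e^{-u_i/H}\prod_{\rm others}e^{-c_\delta Hu_i/2}.$$

The integral of the right side against $\prod u_i^{a-1}$ is at most $C_\delta^SH^{-a(S-2n)}$. Summing over dyadic shells gives, for every $A\subset\{h\ge1\}$,

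$$F(A)\le C_\delta+\sup_{A}\Big[\kappa h-(1-2\delta)\bar\varepsilon h^2-a(1-3\delta)\log h-\tfrac12c_\delta\theta h\Big].\tag{D2}$$

### 2. Only two sectors contribute

Let $\mathcal C=\{h\ge\sqrt\mu\}$, and take $\delta=1/10$. Note that $f_{RS}=O(1)$.

- On $\{H_0\le h\le\sqrt\mu\}$, (D2) gives $F\le C-0.7\,a\log H_0$. Fix $H_0$ so that this is below $f_{RS}-1$.
- On $\{h\le H_0,\ \rho\ge\rho_0\}$ with $\rho_0\ge2H_0$, Lemma 5(i) gives $F\le C(H_0)-c\rho_0^2$. Fix $\rho_0$ so that this too is below $f_{RS}-1$.
- Lemma 4 covers the remaining points with $q>K$ and $h<\sqrt\mu$.

Thus the complement of $\mathcal L\cup\mathcal C$ is negligible. By (D1), $F(q>L)\to-\infty$ as $L\to\infty$. Lemma 1 then shows that $F(\mathcal C)$ exists.

### 3. Free energy of the condensate

Define

$$h_c=\frac\kappa{2\varepsilon},\qquad M=\frac{\kappa^2}{4\varepsilon}=\frac a2\,\frac{\varepsilon_0}\varepsilon\log\mu.$$

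If $\varepsilon>2\varepsilon_0$, then (D2) with $\delta=1/10$ gives $F(\mathcal C)\le-c\log\mu$.

Now let $\varepsilon\le2\varepsilon_0$. Then $\bar\varepsilon=\varepsilon$, $M\ge(a/4)\log\mu$ and $h_c\ge\sqrt\mu$. For any fixed $\delta$, large $\mu$ and $A\subset\mathcal C$, (D2) becomes

$$F(A)\le M-\frac a2\log\mu+C\delta M-\frac12\inf_A\Big[M\Big(\frac h{h_c}-1\Big)^2+c_\delta\theta h\Big].\tag{D3}$$

For the lower bound, let $x$ attain $\Lambda_S$, normalized by $h(x)=h_c$. Then $Q_c(x)=0$. By Lemma 5, $\rho(x)\le(1+\delta)h_c$ and $x$ has fewer than $\delta S$ nonzero coordinates. By (D1),

$$\kappa h(x)-Q(x)/2\ge(1-2\delta)M.$$

Integrate over $u=x+y$ with $y\in[1/h_c,2/h_c]^S$. Since $\|W\|\le3$ and $\sigma\le\sqrt\mu$, we have $Q(u)\le Q(x)+C$. For the power-law factors,

$$\int_{1/h_c}^{2/h_c}(x_i+y_i)^{a-1}dy_i\ge\frac{c\,h_c^{-a}}{1+h_cx_i},\qquad\sum_i\log(1+h_cx_i)\le\delta S\log\Big(1+\frac{h_c^2}\delta\Big),$$

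the second by concavity. Hence

$$F(\mathcal C)\ge(1-2\delta)M-(a+2\delta)\log h_c-C_\delta.$$

Now $\log h_c=\frac12\log\mu+\log M+O(1)$, and $\delta$ is arbitrary. Together with (D3), this gives

$$F(\mathcal C)=M-\frac a2\log\mu+o(M).\tag{D4}$$

Compare (D3) with (D4). Conditionally on $\mathcal C$, and up to negligible sets, we get $h\simeq h_c$ and $\theta\le C_\delta\kappa$.

Moreover, for fixed $c'>0$, the part of $\mathcal C$ where $Q\ge c'h^2$ has $F\le-c\mu$ by (1), so it is conditionally negligible. By Lemma 5(i) this gives $\rho\simeq h$. It also gives $w\ge\mu$, because $w<\mu$ implies $Q\ge h^2-\sigma\ge h^2/2$ on $\mathcal C$.

### 4. The transition

Raising $\sigma$ by $\Delta\sigma$ multiplies the integrand of (1) by $e^{S\Delta\sigma\,w/(2\mu)}$. In the range $\varepsilon\le2\varepsilon_0$, this raises $F(\mathcal C)$ by at least $\Delta\sigma/2$. It changes $F(\mathcal L)$ by at most $3K\Delta\sigma/(2\mu)$. So $F(\mathcal C)-F(\mathcal L)$ is strictly increasing there.

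By (D4) and $F(\mathcal L)=O(1)$, the difference changes sign exactly once, at $\varepsilon\simeq\varepsilon_0$. Call this point $\sigma_*$. Below it $\mathcal C$ is negligible, and Lemma 3 gives Theorem 2(a). Above it $\mathcal L$ is negligible, and returning to $N=u/\sqrt{\beta\mu}$ gives Theorem 2(b). ∎

## Appendix E: Replica symmetry breaking

We prove Theorem 2(c) by contradiction, using the cavity method [8]. If the overlap concentrated, one added species would have a mean abundance far above that of the others.

Fix a large $\mu$ and $\sigma\in(\sigma_*,\sigma_c)$, and suppose that (c) fails. Let $\langle\cdot\rangle$ be the Gibbs measure conditioned on $q\le L:=8\mu h_c^2$, which is defined for every $W$. By (b), the set $q>L/2$ is negligible. Hence $\mathbb E\operatorname{Var}(R)\to0$ along a subsequence, where $\operatorname{Var}$ is the Gibbs variance.

Let $\Sigma$ be the Gibbs covariance of $u$. Then $\operatorname{Var}(R)\ge\operatorname{tr}\Sigma^2/S^2$ and $\operatorname{Var}(h)\le\|\Sigma\|/S$. So $\mathbb E\operatorname{Var}(h)\to0$ as well.

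### 1. An identity between the order parameters

Write $R_{ij}=R(u^i,u^j)$. Let $f$ be a smooth function of $(h(u^1),q(u^1),R_{12})$ that vanishes near $q=L$. Integration by parts along the vector field $u^1$, and Gaussian integration by parts in $W$, give respectively

$$\mathbb E\big\langle f\,(Q-\kappa h-a)\big\rangle=O(1/S),\qquad\mathbb E\langle f\,w\rangle=J\,\mathbb E\big\langle f\,(R_{11}^2+R_{12}^2-2R_{13}^2)\big\rangle.$$

Since $R_{13}-R_{12}\to0$, every limit in law $(h,q,p)$ of $(h,q,R_{12})$ satisfies, almost surely,

$$\frac q\mu+h^2-\kappa h-a=J^2(q^2-p^2).\tag{E1}$$

By (b), $h\simeq\rho\simeq h_c$, so $h^2>\kappa h+a$. Thus (E1) has exactly one positive root $q$, which is continuous in $(h,p)$. It follows that $q$ also concentrates under $\langle\cdot\rangle$.

Pass to a subsequence along which $(\langle h\rangle,\langle q\rangle,\langle R\rangle)$ converges in law to $(h,q,p)$. Then $h^2\le p\le q$. Define

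$$b=h-\kappa,\qquad d=1-\mu J^2(q-p)\le1,\qquad v=J\sqrt p.$$

The right side of (E1) is at most $2(1-d)\rho^2$. Also $\kappa h\simeq2M\ge a+\kappa^2$, so $b^2\le h^2-\kappa h-a$. Therefore

$$b^2\le(1-2d)\rho^2.\tag{E2}$$

### 2. Adding a species

Add one species, with abundance $x$ and independent couplings of the same law as the others. The enlarged system is exchangeable. W.h.p. its exponent differs from that of the $(S+1)$-species model by $O(q)$, with no factor $S$. By (D1), part (b) remains valid for it. Hence, for every $X>0$,

$$\limsup_S\mathbb E\min(x,X)\le2h_c.\tag{E3}$$

Given $q(u)\le L$, the density of $x$ is proportional to $x^{a-1}e^{-x^2/(2\mu)+o_S(1)x^2}\,\mathcal T(x)$, where

$$\mathcal T(x)=\Big\langle e^{-x(h-\kappa)+xJ\,g\cdot u/\sqrt S}\Big\rangle$$

and $g$ is a standard Gaussian vector independent of $W$. The variable $z=g\cdot\langle u\rangle/|\langle u\rangle|$ is also a standard Gaussian independent of $W$. Put

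$$\mathcal T_0(x)=\exp\Big[-x(\langle h\rangle-\kappa)+xJ\sqrt{\langle R\rangle}\,z+\tfrac12J^2x^2\big(\langle q\rangle-\langle R\rangle\big)\Big].$$

Average over $g$ and use the concentration of $h,q,R$. Each of $\mathbb E_g\mathcal T^2$, $\mathbb E_g\mathcal T\mathcal T_0$ and $\mathbb E_g\mathcal T_0^2$ then equals

$$\exp\big[-2x(\langle h\rangle-\kappa)+J^2x^2(\langle q\rangle+\langle R\rangle)\big]$$

up to an error that vanishes in $L^1$. Thus $\mathbb E(\mathcal T-\mathcal T_0)^2\to0$, uniformly for bounded $x$.

Consequently, conditionally on $x\le X'$, the law of $x$ converges to the normalized restriction to $[0,X']$ of

$$x^{a-1}\exp\Big[(vz-b)x-\frac{d\,x^2}{2\mu}\Big]dx.\tag{E4}$$

Let $\bar x$ be the mean of (E4), with $\bar x=\infty$ if (E4) is not normalizable. For $X'\ge X$, conditioning on $x\le X'$ can only lower the mean of $\min(x,X)$. Letting $X'\to\infty$ and then $X\to\infty$ in (E3) gives

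$$\mathbb E\,\bar x\le2h_c.\tag{E5}$$

In particular $d>0$ almost surely.

### 3. The contradiction

Put $t^2=\mu/\sigma_c^2+1$ and $\tau=b/v>0$. Since $d>0$, we have $q-p\le\mu/\sigma^2\le C\log\mu$, whereas $q\ge\mu^2/2$. Using also $\varepsilon\le1/\mu$, (E2) yields

$$\tau^2\le(1-2d)\,\frac\mu{\sigma^2}\,\frac qp\le(1-2d)t^2,\qquad v\ge\frac{c\,h_c}t.$$

The event $z\ge\tau+1/t$ has probability at least $c\,e^{-\tau^2/2}/t$. On it, $y:=vz-b\ge v/t$. The substitution $x=\mu ys/d$ turns (E4) into

$$s^{a-1}e^{-\mu y^2(s-1)^2/(2d)}\,ds.$$

Since $\mu y^2/d\ge\mu v^2/t^2\to\infty$, this law concentrates near $s=1$. Hence $\bar x\ge\mu v/(2td)$ on the event. Using $e^{dt^2}\ge dt^2$, we find

$$\mathbb E_z\bar x\ \ge\ \frac{c\,\mu h_c}{t^3}\,e^{-t^2/2}\,\frac{e^{dt^2}}d\ \ge\ \frac{c\,\mu h_c\,e^{-t^2/2}}{t}.$$

By Theorem 1, $\mu e^{-t^2/2}=(\log\mu)^{3/2+o(1)}$ and $t\simeq\sqrt{2\log\mu}$. So

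$$\mathbb E\,\bar x\ge h_c(\log\mu)^{1-o(1)},$$

which contradicts (E5) for large $\mu$. This proves Theorem 2(c). ∎
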